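\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{result}{Result}

\begin{document}

\title{Sums of randomly rotated real symmetric matrices and sample correlation matrices: Exact one-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mean eigenvalue density of a sum of independently rotated real symmetric matrices, for arbitrary spectra, every dimension and any number of summands. In this real version of the randomized Horn problem, exact densities have been limited to dimension at most three or to special spectra. We write the Fourier transform of the density as a single integral over a product of explicit factors, one for each summand. A special case is Pearson's sample correlation matrix of independent normal variables, whose density we obtain as a twofold integral for all sample sizes and numbers of variables. The calculation extends to populations with a factor structure. We also compute the moments in polynomially many operations and confine the singularities of the density to an explicit finite set. For Pearson's matrix this set consists of integers and half-integers.
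\end{abstract}

\section{Introduction}

Horn's problem asks which spectra can occur for a sum of Hermitian matrices with given spectra \cite{Hor62}. It was solved in Refs.\ \cite{Kly98,KT99}. Its randomized version asks how the eigenvalues of the sum are distributed when the summands are rotated independently. For complex matrices the Harish-Chandra--Itzykson--Zuber formula gives the answer \cite{DRW93,Zub18,Far19}. For real symmetric matrices, densities have been found in dimensions two and three \cite{Zub18,CZ19} and for special spectra, notably when one of two summands has rank one \cite{FG06,FZ21}; see Ref.\ \cite{CMZ19} for a review. In general, to our knowledge, even the mean eigenvalue density, or one-point function, has been unknown. Free probability describes its limit in large dimension \cite{Voi91}. Weingarten calculus \cite{CS06} gives its moments, as sums whose length grows factorially with the order.

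An older problem of statistics has the same structure. Principal component and factor analysis usually start from Pearson's sample correlation matrix, in which each variable is divided by its \emph{sample} standard deviation. The standard rules for choosing the number of factors compare its eigenvalues with unity \cite{Kai60} or with simulated eigenvalues for independent variables \cite{JLH65}. Because of the normalization, this matrix is not a Wishart matrix. The case of two variables goes back to Fisher \cite{Fis15}. Beyond it, the literature offers expansions for large samples \cite{Kon79} and limit theorems in high dimension \cite{Jia04,BPZ12,PY12}, but we know of no exact one-point function.

The closest exact results come from the supersymmetry method, which averages a ratio of determinants and thereby reduces the number of integrations. Recher, Kieburg, Guhr and Zirnbauer \cite{RKGZ12} obtained in this way a twofold integral for real correlated Wishart matrices. Related ensembles built from Gaussian matrices followed \cite{WWG14,WWKK15,ACK15}. Superspace representations also exist for general invariant ensembles \cite{Guh06,KGG09,LSZ08}, and their connection with free addition is developed in Ref.\ \cite{MZ10}. Their input, however, is the characteristic function of the ensemble, extended to supermatrices. For a fixed spectrum this is an orthogonal group integral for which no closed form is known.

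In this paper we obtain the one-point function for both problems, with a number of integrations that does not depend on the matrix size. We identify the small part of the group integral that is needed and calculate it. The anticommuting variables of the supersymmetry method are replaced by three ordinary derivatives, so that no superanalysis is required.

Section \ref{s2} defines the ensembles and a generating function. We carry out the ensemble average in Sec.\ \ref{s3} and give the explicit formulas in Sec.\ \ref{s4}. Section \ref{s5} treats singularities, moments and two checks. Section \ref{s6} is a summary.

\section{Setting up the Problem}\label{s2}

The ensembles are introduced in Sec.\ \ref{s21}. In Sec.\ \ref{s22} we express the one-point function through an average that involves only the characteristic polynomial and two diagonal matrix elements.

\subsection{Ensembles and one-point function}\label{s21}

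Let $n\ge2$. Given real diagonal $n\times n$ matrices $A_1,\dots,A_L$, we consider
\begin{equation}\label{C}
 C=X_1+\dots+X_L,\qquad X_j=O_j^TA_jO_j,
\end{equation}
where the $O_j$ are independent and Haar distributed on $\mathrm O(n)$. Eigenvalues of the $A_j$ may be repeated. With $\lambda_1,\dots,\lambda_n$ the eigenvalues of $C$, the one-point function and its two transforms are
\begin{equation}
 S(x)=\frac1n\,\E\sum_{i=1}^n\delta(x-\lambda_i),\qquad
 M(t)=\E\tr e^{tC},\qquad G(z)=\E\tr (z-C)^{-1}.
\end{equation}
For imaginary $t$, the entire function $M(t)/n$ is the Fourier transform of $S$. Moreover,
\begin{equation}\label{inv}
 S(x)=-\frac1{\pi n}\lim_{\varepsilon\to0+}\im G(x+\ii\varepsilon)
\end{equation}
in the sense of weak convergence of measures. For the ensemble \eqref{C} we show in Sec.\ \ref{s51} that this also holds pointwise outside a finite set.

Now take $n+1$ independent observations of $p\ge2$ jointly normal variables with positive definite covariance. Center the data vector of the $j$th variable and scale it to unit length. This gives a unit vector $u_j$ in a hyperplane, which we identify with $\mathbb R^n$. Pearson's matrix is $R=[u_j^Tu_k]_{j,k=1}^p$. It has the same nonzero eigenvalues as
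\begin{equation}\label{CP}
 C=\sum_{j=1}^p u_ju_j^T ,
\end{equation}
so its one-point function is $S_R(x)=(n/p)\,S(x)$ for $x>0$. If the variables are independent, the $u_j$ are independent and uniform on the sphere \cite{Mui82}. Then \eqref{CP} is the case $L=p$, $A_j=\diag(1,0,\dots,0)$ of \eqref{C}.

The usual route to the law of $C$ multiplies the matrix Fourier transforms $\E\exp(\ii\tr KX_j)$ and inverts the product. In the real case these transforms are series in zonal polynomials, and the inversion brings in one more such series together with an $n$-fold integral. We avoid this route.

\subsection{Generating function}\label{s22}

In this subsection $C$ is any bounded random real symmetric matrix that is \emph{invariant}, meaning that its law is unchanged by orthogonal conjugation. For $r=(r_1,r_2)\in\mathbb C^2$ we write $r\cdot C=r_1C_{11}+r_2C_{22}$. Our generating function is
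\begin{equation}\label{Z}
 Z(y;r)=\E\big[e^{r\cdot C}\det(y-C)\big]=\sum_{k=0}^n Z_k(r)\,y^k .
\end{equation}

Let first $H$ be a fixed real symmetric matrix, and put $\Pi_H(y)=\det(y-H)$. As in Ref.\ \cite{RKGZ12}, we represent the reciprocal determinant by a Gaussian integral over two real vectors, the columns of an $n\times2$ matrix $W$. For real $z>\|H\|$,
\begin{equation}\label{gauss}
 \frac1{\Pi_H(z)}=\pi^{-n}\int dW\,e^{-\tr W^T(z-H)W}.
\end{equation}
Write $W=VQ^{1/2}$, where $V$ has orthonormal columns and $Q$ is a positive $2\times2$ matrix. Then $dW$ is proportional to $(\det Q)^{(n-3)/2}dQ$ times the uniform measure for $V$ \cite{Mui82}.

We use this decomposition in two ways. Doing the $Q$-integral, and fixing the constant at $H=0$, gives
\begin{equation}\label{corner}
 \frac1{\Pi_H(z)}=\E_V\det(z-V^THV)^{-n/2}.
\end{equation}
This is the normalization of the matrix angular Gaussian law \cite{Chi90}. It extends analytically to $\im z>0$ and will be needed in Sec.\ \ref{s51}.

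Alternatively, we diagonalize $Q$ and absorb its eigenvectors in $V$. Its eigenvalues carry the weight $|r_1-r_2|(r_1r_2)^{(n-3)/2}$. We parametrize them as $r=t\,\mathbf c$, with $t>0$ and $0<c<1$, and set
\begin{equation}\label{mu}
 \mathbf c=\Big(\frac{1+c}2,\frac{1-c}2\Big),\qquad
 d\mu(c)=(n-1)\,c\,(1-c^2)^{(n-3)/2}\,dc .
\end{equation}
Here $\mu$ is a probability measure, and the weight becomes proportional to $t^{n-1}dt\,d\mu(c)$. Fixing the constant at $H=0$ again, we find $1/\Pi_H(z)=\int_0^\infty e^{-zt}D_H(t)\,dt$, where
\begin{equation}\label{D}
 D_H(t)=\frac{t^{n-1}}{(n-1)!}\int_0^1 d\mu(c)\;\E_O\,e^{t\,\mathbf c\cdot O^THO}
\end{equation}
and $O$ is Haar distributed. By uniqueness of the Laplace transform,
\[
 D_H(t)=\frac1{2\pi\ii}\oint\frac{e^{ty}\,dy}{\Pi_H(y)},
\]
with a contour around the spectrum of $H$. Both sides are entire, so this holds for all complex $t$. It follows that
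\begin{equation}\label{DH}
 \tr e^{tH}=\Pi_H'(\partial_t)D_H(t),\qquad
 \tr(z-H)^{-1}=-\ii\,\Pi_H'(z)\int_0^\infty e^{\ii z\tau}D_H(-\ii\tau)\,d\tau ,
\end{equation}
the latter for $\im z>0$.

We now put $H=C$ and average. The matrix $O^TCO$ has the same characteristic polynomial and the same law as $C$. Hence the rotation $O$ in \eqref{D} can be dropped, and we arrive at the following formulas.

\begin{result}\label{R1}
For every bounded invariant ensemble, all $t\in\mathbb C$ and $\im z>0$,
\begin{align}
 M(t)&=\frac1{(n-1)!}\sum_{k=1}^n k\,\partial_t^{\,k-1}
 \Big[t^{n-1}\int_0^1 d\mu(c)\,Z_k(t\,\mathbf c)\Big],\label{M}\\
 G(z)&=\frac{(-\ii)^n}{(n-1)!}\int_0^\infty d\tau\,\tau^{n-1}e^{\ii z\tau}
 \int_0^1 d\mu(c)\,(\partial_yZ)(z;-\ii\tau\,\mathbf c).\label{G}
\end{align}
\end{result}

The integral \eqref{G} converges absolutely, because the $Z_k$ are bounded for imaginary $r$.

\section{Ensemble average}\label{s3}

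It remains to calculate $Z$. In Sec.\ \ref{s31} we split it into one factor for each summand. In Sec.\ \ref{s32} we calculate that factor for an arbitrary spectrum.

\subsection{Factorization}\label{s31}

The weight $e^{r\cdot C}$ singles out two coordinates. We therefore refine $Z$ and define, for a bounded invariant matrix $X$,
\begin{equation}\label{P}
 P_X(y_1,y_2,\eta;r)=\E\Big[e^{r\cdot X}\det\big(\diag(y_1,y_2,\eta,\dots,\eta)-X\big)\Big].
\end{equation}
This polynomial has degrees at most $1$, $1$ and $n-2$ in $y_1$, $y_2$ and $\eta$. Every polynomial $P$ with these degrees equals $\widehat P\,[y_1y_2\eta^{n-2}]$ for a unique polynomial $\widehat P$ with the same degree bounds in $\partial_{y_1},\partial_{y_2},\partial_\eta$. One obtains $\widehat P$ from $P$ by the linear substitution
\begin{equation}\label{hat}
 y_1^{1-e_1}y_2^{1-e_2}\eta^{n-2-k}\ \longmapsto\
 \frac{(n-2-k)!}{(n-2)!}\,\partial_{y_1}^{e_1}\partial_{y_2}^{e_2}\partial_\eta^{k},
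 \qquad e_1,e_2\in\{0,1\}.
\end{equation}

Let $X$ and $X'$ be independent, bounded and invariant, and let $Y=\diag(y_1,\dots,y_n)$. Expand $\det((Y-X')-X)$ into products of a minor $\det X_{I,J}$ and the complementary minor of $Y-X'$. If $I\ne J$, conjugate $X$ by the reflection of a coordinate that belongs to exactly one of $I$ and $J$. This changes the sign of $\det X_{I,J}$ but preserves both $r\cdot X$ and the law of $X$. Hence only principal minors survive the average over $X$.

The principal minors of $Y-X'$ are derivatives of its determinant with respect to the $y_i$. Thus
\begin{equation}\label{minor}
 \E_X\big[e^{r\cdot X}\det(Y-X'-X)\big]
 =\sum_I(-1)^{|I|}\,\E\big[e^{r\cdot X}\det X_{I,I}\big]
 \Big(\prod_{i\in I}\partial_{y_i}\Big)\det(Y-X').
\end{equation}
The coefficients are symmetric under permutations of the indices $3,\dots,n$. Since $\det(Y-X')$ is affine in each $y_i$, the $k$th elementary symmetric polynomial in $\partial_{y_3},\dots,\partial_{y_n}$ acts on it as $(\partial_{y_3}+\dots+\partial_{y_n})^k/k!$. On setting $y_3=\dots=y_n=\eta$, this becomes $\partial_\eta^k/k!$.

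The choice $X'=0$ identifies the resulting operator as
\begin{equation}\label{Phat}
 \widehat P_X=\sum_{I\subset\{1,2\}}\ \sum_{k=0}^{n-2}\frac{(-1)^{|I|+k}}{k!}\,
 \E\big[e^{r\cdot X}\det X_{I_k,I_k}\big]\Big(\prod_{i\in I}\partial_{y_i}\Big)\partial_\eta^k ,
\end{equation}
where $I_k=I\cup\{3,\dots,k+2\}$. Multiplying \eqref{minor} by $e^{r\cdot X'}$ and averaging over $X'$ now gives
\begin{equation}\label{fact}
 P_{X+X'}=\widehat P_X\,P_{X'} .
\end{equation}

For $r=0$ this is the finite free convolution of Marcus, Spielman and Srivastava \cite{MSS22}, who also use the sign symmetry. What matters here is that the argument tolerates the weight $e^{r\cdot X}$, which carries the reciprocal determinant.

\subsection{A single summand}\label{s32}

Let $X=O^TAO$ with $A=\diag(a_1,\dots,a_n)$. We abbreviate
\[
 \Pi=\prod_{i}(\eta-a_i),\quad \Pi_i=\frac{\Pi}{\eta-a_i},\quad
 \Pi_{ij}=\frac{\Pi_i}{\eta-a_j}\ \ (i\ne j),\quad \nu=\frac{n-1}2 ,
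\]
and put $\delta_1=y_1-\eta$, $\delta_2=y_2-\eta$. For $w_1,w_2\in\mathbb R^n$, let
\begin{align}
 F(w_1,w_2)&=\det\big(\eta-A+\delta_1w_1w_1^T+\delta_2w_2w_2^T\big)\nonumber\\
 &=\Pi+\sum_i\Pi_i\,(\delta_1w_{1i}^2+\delta_2w_{2i}^2)
 +\delta_1\delta_2\sum_{i<j}\Pi_{ij}\,(w_{1i}w_{2j}-w_{1j}w_{2i})^2 .\label{F}
\end{align}
If $v_1,v_2$ are the first two columns of $O$, then
\begin{equation}\label{PV}
 P_X=\E\big[F(v_1,v_2)\exp(r_1v_1^TAv_1+r_2v_2^TAv_2)\big].
\end{equation}
This is a spherical integral of rank two with a polynomial insertion. We relax its constraints to obtain a Gaussian integral, a device known for spherical integrals of low rank \cite{Mo12,Ona14}.

For real $s_1,s_2$ with $|s_b|\,\|A\|<1$, consider
\begin{equation}\label{J}
 J(\kappa)=\pi^{-n}\!\int dw_1dw_2\,F(w_1,w_2)
 \exp\Big(-\sum_{b=1}^2w_b^T(1-s_bA)w_b-2\ii\kappa\,w_1^Tw_2\Big).
\end{equation}
We evaluate $\int_{\mathbb R}J(\kappa)\,d\kappa$ in two ways.

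First, the Gaussian weight factorizes over the pairs $(w_{1i},w_{2i})$. Put $d_i=(1-s_1a_i)(1-s_2a_i)+\kappa^2$. The $i$th pair contributes the mass $d_i^{-1/2}$ and the normalized second moments
\[
 \langle w_{1i}^2\rangle=\frac{1-s_2a_i}{2d_i},\qquad
 \langle w_{2i}^2\rangle=\frac{1-s_1a_i}{2d_i},\qquad
 \langle w_{1i}w_{2i}\rangle=\frac{-\ii\kappa}{2d_i}.
\]
By \eqref{F}, no other moments occur. In particular $J(\kappa)=O(|\kappa|^{-n})$ is integrable. We substitute $\xi=1/(1+\kappa^2)$ and define
\begin{equation}\label{Delta}
 \Delta_{ij}=1-\xi+\xi(1-s_1a_i)(1-s_2a_j),\qquad
 d\beta(\xi)=\frac{\xi^{\nu-1}(1-\xi)^{-1/2}\,d\xi}{\mathrm B(\nu,1/2)} .
\end{equation}
Then $d_i=\Delta_{ii}/\xi$. Up to a positive constant depending only on $n$, the integral $\int J\,d\kappa$ equals $\sum_{e_1,e_2\in\{0,1\}}\delta_1^{e_1}\delta_2^{e_2}H_{e_1e_2}$, where
\begin{equation}\label{H}
 H_{e_1e_2}(s_1,s_2;\eta)=\int_0^1\frac{h_{e_1e_2}\;d\beta(\xi)}{\prod_{i=1}^n\sqrt{\Delta_{ii}}}
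\end{equation}
and
\begin{equation}\label{h}
\begin{aligned}
 h_{00}&=\Pi,&
 h_{10}&=\frac\xi2\sum_i\Pi_i\,\frac{1-s_2a_i}{\Delta_{ii}},\\
 h_{11}&=\frac\xi4\sum_{i\ne j}\Pi_{ij}\,\frac{\Delta_{ij}}{\Delta_{ii}\Delta_{jj}},\qquad&
 h_{01}&=\frac\xi2\sum_i\Pi_i\,\frac{1-s_1a_i}{\Delta_{ii}} .
\end{aligned}
\end{equation}
For complex $s_b$ with $|s_b|\,\|A\|<1$, both $1-s_1a_i$ and $1-s_2a_i$ have positive real part. Hence $\Delta_{ii}$ avoids $(-\infty,0]$, and \eqref{H}, with principal square roots, is holomorphic in this bidisc.

Second, write $w_b=\sqrt{\rho_b}\,v_b$ with independent uniform unit vectors $v_b$. The radial measure is $(\rho_1\rho_2)^{n/2-1}d\rho_1d\rho_2$. Put $\gamma=v_1^Tv_2$ and insert a cutoff $e^{-\varepsilon\kappa^2}$. The $\kappa$-integral then gives
\[
 \sqrt{\frac{\pi}{\rho_1\rho_2}}\;\lambda e^{-\lambda^2\gamma^2},
 \qquad \lambda=\sqrt{\rho_1\rho_2/\varepsilon}.
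\]
The density of $\gamma$ is proportional to $(1-\gamma^2)^{(n-3)/2}$ and is continuous at zero. Therefore $\E[\lambda e^{-\lambda^2\gamma^2}]$ is bounded uniformly in $\lambda$. As $\lambda\to\infty$, the weighted law of $(v_1,v_2)$ tends to a constant multiple of the uniform law on orthonormal pairs. The remaining integrand is continuous in $(v_1,v_2)$ and decays exponentially in $\rho_1+\rho_2$, so dominated convergence allows us to remove the cutoff.

Comparison with \eqref{PV} yields
\begin{equation}\label{dual}
 \sum_{e_1,e_2}\delta_1^{e_1}\delta_2^{e_2}H_{e_1e_2}
 =\int_{\mathbb R_+^2}\frac{(\rho_1\rho_2)^{\nu-1}e^{-\rho_1-\rho_2}}{\Gamma(\nu)^2}\;
 P_X\Big|_{\delta_b\to\rho_b\delta_b,\ r_b=\rho_bs_b}\,d\rho_1d\rho_2 .
\end{equation}
The constant is fixed at $s=\delta=0$, where both sides equal $\Pi$.

For $|s_b|\,\|A\|<1$ we may integrate the Taylor series of $P_X$ term by term. The integration turns $r_b^{\,m}\delta_b^{\,e}$ into $(\nu)_{m+e}\,s_b^m\delta_b^{\,e}$, where $(\nu)_m=\Gamma(\nu+m)/\Gamma(\nu)$. Thus $P_X$ is recovered from the left side of \eqref{dual} by the rule
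\begin{equation}\label{borel}
 s_b^{\,m}\delta_b^{\,e}\ \longmapsto\ \frac{r_b^{\,m}\delta_b^{\,e}}{(\nu)_{m+e}},\qquad b=1,2 .
\end{equation}
With the entire functions $K_e(w)=\sum_{m\ge0}w^m/(\nu)_{m+e}=\nu^{-e}\,{}_1F_1(1;\nu+e;w)$, Cauchy's formula turns this rule into
\begin{multline}\label{PA}
 P_X=\sum_{e_1,e_2\in\{0,1\}}(y_1-\eta)^{e_1}(y_2-\eta)^{e_2}\\
 \times\oint\frac{ds_1}{2\pi\ii s_1}\oint\frac{ds_2}{2\pi\ii s_2}\,
 K_{e_1}\Big(\frac{r_1}{s_1}\Big)K_{e_2}\Big(\frac{r_2}{s_2}\Big)H_{e_1e_2}(s_1,s_2;\eta).
\end{multline}
The contours are circles about the origin with radius less than $1/\|A\|$. No differences of eigenvalues appear in denominators, so degenerate spectra need no separate treatment.

\section{Explicit one-point functions}\label{s4}

We state the result for arbitrary spectra in Sec.\ \ref{s41}. Pearson's matrix follows, for independent variables in Sec.\ \ref{s42} and for factor models in Sec.\ \ref{s43}.

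\subsection{Arbitrary spectra}\label{s41}

By definition, $Z(y;r)=P_C(y,y,y;r)$. Iterating \eqref{fact} therefore completes the calculation.

\begin{result}\label{R2}
Let $n\ge2$ and $L\ge1$, and let the spectra in \eqref{C} be arbitrary. Then $M$, $G$ and $S$ are given by \eqref{M}, \eqref{G} and \eqref{inv} with
\begin{equation}\label{Zhorn}
 Z(y;r)=\widehat P_{X_1}\cdots\widehat P_{X_L}\,\big[y_1y_2\eta^{n-2}\big]\Big|_{y_1=y_2=\eta=y}.
\end{equation}
Here $P_{X_j}$ is given by \eqref{PA} and \eqref{H} for the spectrum of $A_j$, and the hat denotes the substitution \eqref{hat}.
\end{result}

Thus the Fourier transform of the one-point function is a single integral over $c$. Each summand enters its integrand through a threefold integral over a compact domain, whatever the values of $n$ and $L$.

\subsection{Sample correlation matrices}\label{s42}

For $X=uu^T$ with $u$ uniform on the sphere, it is quicker to use \eqref{Phat} directly. All minors of size two or more vanish, so
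\[
 \widehat P_X=\phi-\phi_1\partial_{y_1}-\phi_2\partial_{y_2}-\phi_3\partial_\eta,
 \qquad \phi=\E\,e^{r\cdot X},\quad \phi_i=\E\big[X_{ii}\,e^{r\cdot X}\big].
\]
The last term is absent for $n=2$. The diagonal entries of $X$ have a Dirichlet law, with moments
\[
 \E\,X_{11}^iX_{22}^jX_{33}^k=\frac{(\frac12)_i(\frac12)_j(\frac12)_k}{(\frac n2)_{i+j+k}} .
\]
In terms of Humbert's confluent hypergeometric function
\[
 \Phi_2(a,b;d;r)=\sum_{i,j\ge0}\frac{(a)_i(b)_j}{(d)_{i+j}}\,\frac{r_1^i\,r_2^j}{i!\,j!},
\]
we therefore have
\begin{equation}\label{phi}
\begin{aligned}
 \phi&=\Phi_2\big(\tfrac12,\tfrac12;\tfrac n2;r\big),&
 \phi_1&=\tfrac1n\Phi_2\big(\tfrac32,\tfrac12;\tfrac n2+1;r\big),\\
 \phi_3&=\tfrac1n\Phi_2\big(\tfrac12,\tfrac12;\tfrac n2+1;r\big),\qquad&
 \phi_2&=\tfrac1n\Phi_2\big(\tfrac12,\tfrac32;\tfrac n2+1;r\big).
\end{aligned}
\end{equation}
In the $p$th power of $\widehat P_X$, each of $\partial_{y_1}$ and $\partial_{y_2}$ can act at most once. This gives
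\begin{equation}\label{Zp}
 Z(y;r)=y^2\mathcal L_p-p\,y\,(\phi_1+\phi_2)\,\mathcal L_{p-1}
 +p(p-1)\,\phi_1\phi_2\,\mathcal L_{p-2},
\end{equation}
with the polynomials of Laguerre type
\begin{equation}\label{Lq}
 \mathcal L_q=\sum_{k=0}^{\min(q,n-2)}\binom qk\frac{(n-2)!}{(n-2-k)!}\,
 \phi^{\,q-k}(-\phi_3)^k\,y^{n-2-k}.
\end{equation}
Inserting \eqref{Zp} into \eqref{G}, we obtain the density.

\begin{result}\label{R3}
For $p\ge2$ independent normal variables and sample size $n+1\ge3$, the one-point function of Pearson's correlation matrix on $x>0$ is
\begin{multline}\label{SR}
 S_R(x)=-\frac1{\pi p\,(n-1)!}\lim_{\varepsilon\to0+}\im\bigg[(-\ii)^n
 \int_0^\infty d\tau\,\tau^{n-1}e^{(\ii x-\varepsilon)\tau}\\
 \times\int_0^1d\mu(c)\,(\partial_yZ)(x+\ii\varepsilon;-\ii\tau\,\mathbf c)\bigg],
\end{multline}
with $Z$ given by \eqref{phi}--\eqref{Lq}. The limit is understood as in \eqref{inv}.
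\end{result}

No relation between $p$ and $n$ is assumed. The dependence on $p$ is only through powers and combinatorial coefficients.

\subsection{Correlated variables}\label{s43}

Suppose now that the population covariance is $\Lambda\Lambda^T+\Psi$, where $\Lambda$ is a $p\times f$ matrix and $\Psi$ is positive and diagonal. This is the model of factor analysis with $f$ factors. We put $d=f+2$ and assume $n>d$.

Let $\ell_j\in\mathbb R^f$ be the $j$th row of $\Psi^{-1/2}\Lambda$. Then $u_j$ is the direction of $\Gamma\ell_j+g_j$, where the $n\times f$ matrix $\Gamma$ and the vectors $g_j\in\mathbb R^n$ have independent standard normal entries. The matrix \eqref{CP} is still invariant, so Result \ref{R1} applies. Its summands, however, are independent only after conditioning on $\Gamma$.

A rotation of the last $n-2$ coordinates changes neither $r\cdot C$, nor $\det(y-C)$, nor the law of the $g_j$. Choosing it as a function of $\Gamma$, we may assume that only the first $d$ rows of $\Gamma$ are nonzero. Call this block $\Gamma_0$. Its first two rows are standard normal. The other $f$ rows form, independently, the triangular Bartlett factor of a Wishart matrix with $n-2$ degrees of freedom \cite{Mui82}.

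Given $\Gamma_0$, the first $d$ coordinates of $u_j$ are distributed as
\[
 \tilde u=\frac{w}{\sqrt{|w|^2+\chi^2}} ,
\]
where $w\sim N(\Gamma_0\ell_j,1_d)$ and $\chi^2$ is an independent chi-square variable with $n-d$ degrees of freedom. Averaging over these $d+1$ variables, we define
\begin{equation}\label{bB}
 b_j=\E\,e^{r_1\tilde u_1^2+r_2\tilde u_2^2},\qquad
 B_j=\E\big[\tilde u\tilde u^Te^{r_1\tilde u_1^2+r_2\tilde u_2^2}\big],\qquad
 b_j'=\frac{b_j-\tr B_j}{n-d}.
\end{equation}
By invariance under $\mathrm O(n-d)$, the conditional mean of $u_ju_j^T$ with the weight $e^{r\cdot u_ju_j^T}$ is $B_j\oplus b_j'1_{n-d}$.

Write $\partial_B$ for the derivative in the direction of a matrix $B$. The determinant is affine along every direction of rank one. Hence
\[
 \det\Big(Y-\sum_ju_ju_j^T\Big)=\prod_j\big(1-\partial_{u_ju_j^T}\big)\det Y ,
\]
which is the identity behind the mixed characteristic polynomials of Ref.\ \cite{MSS15}. We multiply by $e^{r\cdot C}$ and average each factor separately, given $\Gamma_0$. All resulting directions have the form $B_j\oplus b_j'1_{n-d}$, so we may restrict to $Y=Y_0\oplus\eta1_{n-d}$.

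\begin{result}\label{R4}
For a normal population with $f$ factors and $n>d=f+2$, the one-point function of Pearson's matrix is given by \eqref{SR}, as a weak limit, with
\begin{equation}\label{Zf}
 Z(y;r)=\E_{\Gamma_0}\prod_{j=1}^p\big(b_j-\partial_{B_j}-b_j'\partial_\eta\big)
 \big[\eta^{n-d}\det Y_0\big]\Big|_{Y_0=y1_d,\ \eta=y}.
\end{equation}
\end{result}

The average over $\Gamma_0$ involves $2f+f(f+1)/2$ variables, independently of $p$ and $n$. For positively equicorrelated variables it is threefold, and the product in \eqref{Zf} is a $p$th power.

\section{Evaluating the one-point function}\label{s5}

We return to the ensemble \eqref{C}. Section \ref{s51} shows that the limit \eqref{inv} exists pointwise outside a finite set. Section \ref{s52} gives formulas that need no regularization, and Sec.\ \ref{s53} contains two checks.

\subsection{Singular points}\label{s51}

Let $a_{j,1},\dots,a_{j,n}$ be the eigenvalues of $A_j$, and define the finite set
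\begin{equation}\label{Sigma}
 \Sigma=\Big\{\sum_{j=1}^La_{j,i_j}\Big\}\ \cup\
 \Big\{\frac12\sum_{j=1}^L\big(a_{j,i_j}+a_{j,k_j}\big):\ i_j\ne k_j\text{ for all }j\Big\},
\end{equation}
where the indices range over all possibilities. Fix a real $x\notin\Sigma$. We will continue $G$ holomorphically across $x$ by deforming the domain of integration, as in the theory of Landau singularities \cite{Pha11}.

Write $\omega=(O_1,\dots,O_L)\in\Omega=\mathrm O(n)^L$, and let $\sigma(\omega)$ be the upper left $2\times2$ block of $C$. From \eqref{corner} and invariance,
\begin{equation}\label{Gcorner}
 G(z)=\int_\Omega d\omega\;\Pi_C'(z)\,\det\big(z-\sigma(\omega)\big)^{-n/2},\qquad\im z>0 .
\end{equation}
Only the block $\sigma$ can make this integrand singular. For a tuple $\zeta$ of real antisymmetric matrices $\zeta_j$, let $\dot\sigma_\zeta$ be the derivative of $\sigma$ along $O_j\mapsto O_je^{\varepsilon\zeta_j}$. It is the upper left block of $\sum_j[X_j,\zeta_j]$.

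We first show that for each $\omega$ some $\zeta$ makes $\dot\sigma_\zeta$ negative definite on $\ker(x-\sigma)$. Suppose not. The restrictions of the $\dot\sigma_\zeta$ to this kernel then form a linear space that misses the cone of negative definite forms. By separation, there is a nonzero positive semidefinite $Q$, with range $E$ inside the kernel, such that $\tr Q\dot\sigma_\zeta=0$ for all $\zeta$.

Extend $Q$ by zeros to size $n\times n$. Then $\tr\zeta_j[Q,X_j]=0$ for every antisymmetric $\zeta_j$. Since $[Q,X_j]$ is itself antisymmetric, it vanishes. Hence $E$ is invariant under every $X_j$, and $C$ acts on $E$ as the scalar $x$. Taking traces gives
\[
 x\dim E=\sum_j\tr(X_j|_E).
\]
As $\dim E$ is $1$ or $2$, this means $x\in\Sigma$, a contradiction.

The condition just established is open in $\omega$ and convex in $\zeta$. A partition of unity therefore gives a smooth choice $\zeta(\omega)$ on all of $\Omega$. By compactness there is $\alpha>0$ such that, for all $\omega$ and all unit vectors $v\in\mathbb C^2$,
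\begin{equation}\label{alpha}
 |(x-\sigma)v|\le\alpha\quad\Longrightarrow\quad v^*\dot\sigma_\zeta v\le-\alpha .
\end{equation}

Now replace $O_j$ by the complex orthogonal matrix $O_je^{\ii\varepsilon\zeta_j(\omega)}$. The block becomes $\sigma_\varepsilon=\sigma+\ii\varepsilon\dot\sigma_\zeta+O(\varepsilon^2)$, uniformly in $\omega$. Suppose that $(z-\sigma_\varepsilon)v=0$ for a unit vector $v$, with $|z-x|$ and $\varepsilon\ge0$ small. Then \eqref{alpha} applies, and
\[
 0=\im v^*(z-\sigma_\varepsilon)v\ \ge\ \im z+\alpha\varepsilon-O(\varepsilon^2).
\]
Consequently there is $\varepsilon_0>0$ such that $\det(z-\sigma_\varepsilon)\ne0$ whenever $|z-x|\le\varepsilon_0$, $\im z\ge0$ and $0\le\varepsilon\le\varepsilon_0$, unless $\im z=\varepsilon=0$.

For such $z$ with $\im z>0$, continue the power in \eqref{Gcorner} along the deformation. The integrand times the invariant volume form is locally a holomorphic form of top degree on $\mathrm O(n,\mathbb C)^L$, hence closed. By Stokes' theorem, $G(z)$ equals the integral over the deformed cycle at $\varepsilon=\varepsilon_0$.

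On that compact cycle the determinant is nonzero at $z=x$, and thus for all $z$ in a disc about $x$. The chosen branch of its power extends to the disc, so the integral is holomorphic there. Stieltjes inversion now gives the following statement.

\begin{result}\label{R5}
Outside $\Sigma$, the one-point function of \eqref{C} is a real analytic function, and \eqref{inv} holds pointwise. In particular, for independent variables, \eqref{SR} holds pointwise and $S_R$ is analytic at every $x>0$ other than the integers up to $p$ and the half-integers up to $p/2$.
\end{result}

This reflects a cancellation between the ordered eigenvalues. Take $n=3$ and $p=4$. The largest eigenvalue is at least $4/3$, with equality when the $u_j$ point to the vertices of a regular tetrahedron. Its distribution function vanishes below $4/3$ and is positive above, so it is not analytic there. The one-point function is nevertheless analytic at $4/3$.

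\subsection{Moments and distribution function}\label{s52}

Comparing Taylor coefficients in \eqref{M} gives
\begin{equation}\label{mom}
 \E\tr C^m=\sum_{k=\max(1,n-m)}^n k\,(n)_{m+k-n}\int_0^1d\mu(c)\,
 \big[t^{m+k-n}\big]Z_k(t\,\mathbf c),
\end{equation}
where $[t^j]$ extracts the coefficient of $t^j$. Since $Z_k$ is symmetric in $r_1$ and $r_2$, the integrand is an even polynomial in $c$. The Taylor coefficients in $s$ of the integrand of \eqref{H} are polynomials in $\xi$. All integrations therefore reduce to
\begin{equation}\label{betamom}
 \int_0^1c^{2j}d\mu(c)=\frac{j!}{(\nu+1)_j},\qquad
 \int_0^1\xi^j\,d\beta(\xi)=\frac{(\nu)_j}{(n/2)_j}.
\end{equation}

To obtain the $m$th moment, expand \eqref{H} to total degree $m$ in $s$ and apply \eqref{borel}, \eqref{hat}, \eqref{Zhorn} and \eqref{mom} in turn. Each step manipulates truncated series in a bounded number of variables, with degrees $O(m+n)$. Hence $\E\tr C^m$ is computed exactly from the spectra by a number of rational operations that is polynomial in $m$, $n$ and $L$.

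Next let $N(x)$ be the expected number of eigenvalues below $x$, where an eigenvalue equal to $x$ counts one half. Choose $T$ larger than every possible value of $|x-\lambda_i|$. On $|u|<T$ the unit step function equals
\[
 \frac12+\frac uT+\sum_{k\ge1}\frac{\sin(2\pi ku/T)}{\pi k},
\]
and the partial sums are uniformly bounded. Putting $u=x-\lambda_i$, summing over $i$ and averaging, we find
\begin{equation}\label{N}
 N(x)=\frac n2+\frac{nx-M'(0)}T
 +\sum_{k\ge1}\frac1{\pi k}\im\Big[e^{2\pi\ii kx/T}M\Big(-\frac{2\pi\ii k}T\Big)\Big].
\end{equation}
The series converges at every $x$, and each term is given by the single integral \eqref{M}.

For Pearson's matrix, $\det(R-1)$ is an analytic function of the $u_j$ that is nonzero when they all coincide. Hence $1$ is almost surely not an eigenvalue. The expected number of components retained by Kaiser's rule \cite{Kai60} is therefore exactly $n-N(1)$.

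\subsection{Two checks}\label{s53}

Take first $n=2$ in Sec.\ \ref{s42}. Then $\phi_1+\phi_2=\phi=e^{t/2}I_0(ct/2)$ at $r=t\,\mathbf c$, with $I_0$ the modified Bessel function. Equations \eqref{M} and \eqref{Zp} give
\begin{equation}\label{check}
 M(t)=2e^{pt/2}\,\partial_t\bigg[t\int_0^1\frac{c\,I_0(ct/2)^p}{\sqrt{1-c^2}}\,dc\bigg].
\end{equation}
On the other hand, the eigenvalues of $C$ are $(p\pm\varrho)/2$, where $\varrho$ is the end-to-end distance of a planar walk with $p$ unit steps in uniform directions. Kluyver's identity \cite{Klu06} reads $\E I_0(a\varrho)=I_0(a)^p$. Since
\[
 \int_0^1\frac{c\,I_0(ac)}{\sqrt{1-c^2}}\,dc=\frac{\sinh a}a ,
\]
the right side of \eqref{check} equals $2e^{pt/2}\,\E\cosh(t\varrho/2)$, as it must.

This example also shows that the half-integers in Result \ref{R5} cannot be omitted. For odd $p\ge3$ the walk can close up, but not with collinear steps. The origin is thus an attained regular value of the endpoint map, and the endpoint has a smooth positive density near it. Consequently $S_R(x)$ behaves as a positive multiple of $|x-p/2|$ near $x=p/2$.

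Second, take $m=2$ with arbitrary $n$ and $p$. From \eqref{phi},
\[
 \phi(t\,\mathbf c)=1+\frac tn+\frac{(2+c^2)\,t^2}{2n(n+2)}+O(t^3).
\]
Equation \eqref{Zp}, together with $\phi_1+\phi_2+(n-2)\phi_3=\phi$, gives
\[
 Z_n=\phi^p,\qquad Z_{n-1}=-p\,\phi^p,\qquad Z_{n-2}(0)=\binom p2\frac{n-1}n .
\]
Hence \eqref{mom} yields
\begin{align*}
 \E\tr R^2&=np+\binom p2(n+1)-(n-1)p^2+\binom p2\frac{(n-1)(n-2)}n\\
 &=p+\frac{p(p-1)}n .
\end{align*}
This agrees with $\E R_{jk}^2=1/n$ for $j\ne k$.

\section{Summary}\label{s6}

We calculated the one-point function of the real randomized Horn problem for all dimensions, all spectra and any number of summands. The calculation needs only the characteristic polynomial, weighted by an exponential of two diagonal matrix elements. This average factorizes over the summands, and each factor has an explicit integral representation of fixed dimension.

For Pearson's sample correlation matrix of independent normal variables, the density is a twofold integral of Humbert functions. For a population with a factor structure, the number of integrations depends only on the number of factors. In the Horn problem, and hence for independent variables, the moments can be computed in polynomially many operations. Singularities of the density can then arise only from lines and planes that are invariant under all summands.

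Our results concern the one-point function. We have not obtained the joint density of all eigenvalues, the laws of individual ordered eigenvalues, or a formula of fixed dimension for an unrestricted population correlation matrix.

\end{document}
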